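\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathsf V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\sM}{\mathsf M}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}

\begin{document}
\title[Strong nonfinite basedness is undecidable]
{It is undecidable whether a nonfinitely based additively idempotent semiring is strongly nonfinitely based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a finite additively idempotent semiring belongs to a finitely based finitely generated variety. This remains true for semirings that are nonfinitely based and satisfy $x+x^2\approx x$. Thus the problem of Shao, Ren and Gao, to determine which finite nonfinitely based additively idempotent semirings are strongly nonfinitely based, has no effective solution. Moreover, when a finite additively idempotent semiring does lie in the variety of a finitely based finite one, the least order of the latter has no computable bound.
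\end{abstract}

\maketitle

\section{Introduction}
An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is an algebra $(S,+,\cdot)$ in which $(S,+)$ is a semilattice, $(S,\cdot)$ is a semigroup, and both distributive laws hold. We write $\V(S)$ for the variety generated by $S$, and call $S$ \emph{finitely based} if finitely many identities define $\V(S)$. The \emph{inequality} $q\preceq u$ stands for the identity $q+u\approx u$.

The most useful nonfinitely based algebras are those that pass this property on to larger ones. A finite algebra is \emph{inherently nonfinitely based} (INFB) if no finitely based locally finite variety contains it, and \emph{strongly nonfinitely based} (SNFB) if no finitely based finitely generated variety contains it. The second notion comes from Volkov's survey~\cite{Volkov}. For arbitrary finite algebras both properties are undecidable, by McKenzie's solution of Tarski's finite basis problem~\cite{McKenzie}. Associativity can change the picture. Sapir~\cite{Sapir} found an algorithm that recognizes INFB semigroups, and only recently did Gusev, Sapir and Volkov~\cite{GSV} exhibit a SNFB semigroup that is not INFB.

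For ai-semirings, Jackson, Ren and Zhao~\cite{JRZ} showed that a nonabelian nilpotent subgroup makes a finite ai-semiring nonfinitely based, and that the three-element ai-semiring $S_7$ is nonfinitely based. Wang, Yin and Wang~\cite{WYW} and Yue and Shao~\cite{YS} proved that $S_7$ is SNFB. In the other direction, Shao, Ren and Gao~\cite{SRG} showed that the six-element ai-semirings $SR_6$ and $TR_6$ are nonfinitely based but not SNFB. They asked~\cite[Section~7]{SRG} which finite nonfinitely based ai-semirings are SNFB. We show that no effective criterion exists.

\begin{theorem}\label{main}
From a two-counter machine $\cM$ one can compute a finite nonfinitely based ai-semiring that satisfies $x^2\preceq x$ and is SNFB if and only if $\cM$ does not halt. Consequently, it is undecidable whether a finite nonfinitely based ai-semiring is SNFB.
\end{theorem}

\begin{corollary}\label{bound}
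There is no computable function $f$ such that every finite ai-semiring $A$ that is not SNFB lies in $\V(S)$ for some finitely based ai-semiring $S$ with $|S|\leq f(|A|)$.
\end{corollary}

Machines are always started with both counters zero; their halting problem is undecidable~\cite{Minsky}. The inequality $x^2\preceq x$ excludes both $S_7$ and nontrivial finite subgroups, so the SNFB semirings obtained here are not explained by the results above.

Jackson~\cite{Jackson} has shown that recognizing finitely based finite ai-semirings is NP-hard, and he reports a recent proof that the corresponding problem for finite semigroups is undecidable. Results of this kind concern the identities of one algebra. As $SR_6$ and $TR_6$ illustrate, an obstruction to a finite basis may disappear when the algebra is enlarged, and Theorem~\ref{main} requires control of all finite enlargements at once.

The idea is as follows. Certain words store tuples. In every finitely based finite enlargement of our semiring, a stored tuple can be moved along a path, one coordinate at a time. By the pigeonhole principle, the end of a very long path can then be reached from tuples whose entries come from distant parts of it. If $\cM$ does not halt, this consequence cannot be derived by steps of bounded size. If $\cM$ halts, an automaton makes all long paths trivial, and the short ones can be represented in a single finite semiring.

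Section~2 contains the preliminaries. Section~3 studies a system of relational rules, and Section~4 builds semirings from it. Section~5 gives a finite basis when $\cM$ halts. Section~6 treats arbitrary enlargements and proves the main results. Section~7 lists some open problems.

\section{Preliminaries}
We regard an ai-semiring term as a finite nonempty set of nonempty words, written as a sum. Every identity is equivalent to finitely many inequalities $q\preceq u$ in which $q$ is a word. A word is \emph{linear} if no variable occurs twice in it. Subsequences need not consist of consecutive letters.

Let $L\subseteq\Gamma^+$. Following Pol\'ak~\cite{Polak}, let $S(L)$ be the ai-semiring of finite nonempty subsets of $\Gamma^+$, where $a$ and $b$ are identified if
\[
par\subseteq L\iff pbr\subseteq L\qquad\text{for all }p,r\in\Gamma^*.
\]
If $L$ is regular, then $S(L)$ is finite and computable. An \emph{evaluation} consists of two \emph{contexts} $p,r\in\Gamma^*$ and a finite nonempty subset of $\Gamma^+$ for each variable. An \emph{instance} of a word is obtained by replacing each occurrence of a variable by a member of its set, called the \emph{pick} at that occurrence, and then attaching $p$ and $r$. Different occurrences may have different picks. Thus $S(L)$ satisfies $q\preceq u$ if and only if, in every evaluation where all instances of the summands of $u$ lie in $L$, all instances of $q$ lie in $L$.

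Call a set $L$ of words \emph{$n$-closed} for an ai-semiring $S$ if $w\in L$ whenever $S$ satisfies $w\preceq w_1+\cdots+w_n$ with $w_1,\dots,w_n\in L$.

\begin{lemma}\label{closed}
If $S$ is finitely based, then there is an $n$ such that every $n$-closed set is $m$-closed for all $m$.
\end{lemma}
\begin{proof}
Take a finite basis of inequalities $q\preceq u$. Given an evaluation and an instance of $q$, shrink the set of each variable to the picks used in that instance, or to one word if the variable does not occur in $q$. The summands of $u$ now have at most $n$ instances, where $n$ depends only on the basis. In $S$, their sum lies above the given instance of $q$. Hence $S(L)\in\V(S)$ for every $n$-closed $L$, and the assertion follows.
\end{proof}

An \emph{automaton} will mean a nondeterministic finite automaton with several heads on a finite binary word. All heads start at a common position. A transition tests the bit under one head, moves one head a step left or right within the word, or places one head at the position of another. The automaton cannot test whether two heads coincide. As in Hooper's theorem~\cite{Hooper}, we need a simulation that works without a marked origin. Let $\theta_j$ be the parity of the exponent of $2$ in $j$.

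\begin{lemma}\label{automaton}
There is a constant $\kappa\geq2$ such that from $\cM$ one can compute an automaton $\cA$ with $\kappa$ heads and the following properties.
\begin{enumerate}[\rm(i)]
\item If $\cM$ halts, then for some $d$ the automaton accepts every word of length $d$ from its first position.
\item If $\cA$ accepts $\theta_1\cdots\theta_b$ from some position, then $\cM$ halts and its counters never exceed $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{ruler of length $n$} in a word $w$ is a pair of positions $x,y$ such that $w_{x+j}=w_{y+j}$ for $0\leq j<n$ and $w_{x+n}\neq w_{y+n}$. An automaton can guess and verify a ruler. It can then store $v\in\{0,\dots,n\}$ by placing two heads at $x+n-v$ and $y+n-v$. They read different bits exactly when $v=0$. Storing $n-v$ as well gives a counter with tests for $0$ and $n$. With a remainder kept in the finite control, such a counter can hold any number below $10(n+1)$.

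Using a fixed number of these counters, let $\cA$ accept in three situations:
\begin{enumerate}[\rm(a)]
\item the factor of length $10$ beginning at the starting position is constant;
\item there is a ruler of length $n$, and the factor of length $10(n+1)$ beginning at the starting position exists and contains no longer ruler;
\item there is a ruler of length $n$, and $\cM$ halts with counters at most $n$.
\end{enumerate}
Suppose that $\cM$ halts with counters at most $T$, and put $d=10(T+1)$. A word of length $d$ without rulers satisfies (a). In any other word of length $d$, a longest ruler satisfies (b) or (c). This proves (i).

Any $5\cdot2^j$ consecutive positions of $\theta_1\theta_2\cdots$ include an odd multiple of $2^j$ and an odd multiple of $2^{j+1}$, each preceded by $2^j-1$ of these positions. This gives a ruler of length $2^j-1$. Taking $j=0$ excludes (a), and taking $n+2\leq2^j\leq2n+2$ excludes (b). This proves (ii).
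\end{proof}

\section{A system of relational rules}
Fix $\cM$ and $\cA$, and put $k=\kappa+9$. The numbers $1,\dots,k$ are called \emph{directions}. The directions $3,\dots,8$ are \emph{clocks}, and the others are \emph{main}. We identify the six clocks with the pairs (\emph{residue}, \emph{bit}) in $\mathbb Z_3\times\{0,1\}$.

An \emph{atom} is an expression $U(t)$ or $D_i(t)$, where $t$ is a $k$-tuple of letters and $i$ is a direction, or a \emph{memory atom}
\[
\sR_{c_1\dots c_a}(t_9,\dots,t_{8+a}).
\]
Here $c_1,\dots,c_a$ are clocks, and $\sR$ is one of the binary predicates $\sM,\sE,\sP_+,\sP_-$ or a $\kappa$-ary predicate $\sQ_\sigma$, where $\sigma$ is a state of $\cA$. We call $\sR_{c_1\dots c_a}$ a \emph{memory symbol}. Letters will be compared only within the same coordinate. A \emph{morphism} is a family $h=(h_1,\dots,h_k)$ of maps, applied to atoms coordinatewise.

The following notions refer to a set $J$ of atoms.
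\begin{itemize}
\item A \emph{line} of direction $i$ is an atom $D_i(t)\in J$. A tuple $s$ is \emph{ready for $i$} if, for each $j\neq i$, some line of direction $i$ has $j$th entry $s_j$.
\item A \emph{vertex} $e$ is a line together with a clock for which its tuple is ready. It has the direction and the entries $e_j$ of the line, and the residue and bit of the clock.
\item Two vertices are \emph{adjacent} if they agree in a main coordinate. We write $e\to_\pm f$ if they are adjacent and the residue of $f$ is that of $e$ plus $\pm1$.
\item A \emph{reading} of a tuple $s$ is a pair of vertices $e,f$ of a common direction $i$ such that $s$ is ready for $i$, and $e_j=s_j$, $f_l=s_l$ for two distinct main coordinates $j,l\neq i$.
\end{itemize}
For vertices $e^1,\dots,e^a$ with clocks $c_1,\dots,c_a$, put
\[
\sR(e^1,\dots,e^a)=\sR_{c_1\dots c_a}(e^1_9,\dots,e^a_{8+a}),
\]
and call this an atom \emph{on vertices}. All arguments of $\sM$ and $\sQ_\sigma$, and the second argument of $\sP_\pm$, are called \emph{sliding}. Vertices $e,f$ are \emph{linked} if they are adjacent with equal residues, or if $J$ contains $\sE(e,f)$ or $\sE(f,e)$. Finally, $J$ is \emph{flooded} if a line of a main direction is ready for another main direction, or if $J$ contains a $\sQ_\sigma$-atom on vertices with $\sigma$ accepting.

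We use the following rules for adding atoms to $J$.
\begin{enumerate}[(R1)]
\item From $U(s)$ and $D_i(t)$, where $s,t$ agree outside coordinate $i$, infer $U(t)$.
\item From $\sM(e,e)$ infer $U(t)$, where $t$ is the tuple of $e$.
\item If $J$ is flooded, infer $U(t)$ for the tuple $t$ of any line.
\item Infer $\sM(e,f)$ if $(e,f)$ is a reading of a tuple $s$ and either $U(s)\in J$, or $\sM(g,g)\in J$ for a vertex $g$ with tuple $s$.
\item From $e\to_\pm f$ infer $\sP_\pm(e,f)$. From $\sP_\pm(e,f)$ and $e'\to_\pm f$ infer $\sE(e,e')$.
\item In an atom on vertices, replace a sliding argument by a vertex linked to it.
\item Infer $\sQ_\sigma(e,\dots,e)$ for the initial state $\sigma$ and any vertex $e$. Apply any transition of $\cA$ to a $\sQ$-atom on vertices, regarding the arguments as heads that read the bits of vertices and move along $\to_\pm$.
\item If $J$ is flooded, infer any memory atom on vertices.
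\end{enumerate}
Rules (R4)--(R8) are the \emph{memory rules}. Each application has a bounded number of premises, counting the atoms that witness its side conditions. Each entry of its conclusion occurs in the same coordinate of a premise. Morphisms preserve applications, and no rule creates a line.

Links generate an equivalence on vertices. The \emph{class graph} of $J$ has the equivalence classes as nodes, and an arc from the class of $e$ to that of $f$ whenever $e\to_+f$. The \emph{depth} of $J$ is the supremum of the numbers of nodes in its directed walks, counted with repetition. Rule (R5) performs foldings in the manner of Stallings~\cite{Stallings}.

\begin{lemma}\label{fold}
Let $J$ be closed under the memory rules. Then each node of the class graph has at most one predecessor and at most one successor. If $\cM$ halts and $J$ is not flooded, then the depth of $J$ is less than the number $d$ of Lemma~\ref{automaton}.
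\end{lemma}
\begin{proof}
If $e\to_\pm f$ and $e'\to_\pm f'$ with $f,f'$ equivalent, then (R5) and (R6) give $\sP_\pm(e,f')$ and $\sE(e,e')$. For the second assertion, take a directed walk with $d$ nodes and choose a bit occurring in each. By (R6) and (R7), an accepting run on the resulting word can be followed in $J$. Thus $J$ is flooded.
\end{proof}

The next lemma will be used in both halves of the proof.

\begin{lemma}\label{separate}
There is a computable function $C$ with the following property. Let $J$ be finite, closed under the memory rules, and either flooded or of depth at most $d$. Let $\tau\notin J$ be an atom that cannot be obtained by one or two applications of rules. Then there are a morphism $h$, with at most $C(d)$ values in each coordinate, and a set $H\supseteq h(J)$ of atoms over these values, such that $H$ is closed under all rules, has the same lines as $h(J)$, and omits $h(\tau)$.
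\end{lemma}
\begin{proof}
Let $t$ be the tuple of $\tau$. Let $h_j(v)$ record whether $v=t_j$, and the directions of the lines with $j$th entry $v$. Then $h$ preserves and reflects readiness, so the vertices of $h(J)$ are the images of those of $J$. If $J$ is flooded, add to $h(J)$ all memory atoms on vertices and the $U$-atoms of all tuples of lines. The result contains every possible conclusion, and it omits $h(\tau)$ by (R3) and (R8).

Suppose that $J$ is not flooded. Its class graph is a disjoint union of directed paths with at most $d$ nodes. Label each class by the set of clocks of its vertices. Call a path, and its vertices, \emph{special} if one of these vertices agrees with $t$ in a main coordinate. Adjacent vertices lie on the same path, so there are at most $k$ special paths. Identify any two nonspecial paths with the same sequence of labels. The node to which a vertex now belongs is its \emph{position}.

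For main $j$, let $h_j(v)$ also record the triples (direction, clock, position) of the vertices with $j$th entry $v$. The number of values is bounded in terms of $d$. Each vertex of $h(J)$ inherits a position, which is determined by its clock and any one main entry. Moreover:
\begin{itemize}
\item[$(\dagger)$] if a vertex $e$ of $h(J)$ has $e_j=h_j(v)$ with $j$ main, then some vertex of $J$ with $j$th entry $v$ has the direction, clock and position of $e$.
\end{itemize}
If $\tau=U(t)$, let $\Phi$ consist of $h(t)$ and, for each $i$ with $D_i(t)\in J$, all tuples agreeing with $h(t)$ outside coordinate $i$. Otherwise let $\Phi$ be empty. Let $H$ consist of $h(J)$ and the following atoms:
\begin{enumerate}[\rm(a)]
\item those obtained from the image of an atom of $J$ on vertices by replacing sliding arguments by vertices with the same positions;
\item $\sM(e,f)$ if $e$ or $f$ is nonspecial, and $\sE(e,f)$ if $e,f$ have the same nonspecial position;
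\item $U(s)$ if $s\notin\Phi$ and $\sM(e,f)$ is given by (a) or (b) for every reading $(e,f)$ of $s$.
\end{enumerate}
By $(\dagger)$, (R4) and the hypothesis on $\tau$, every $U$-atom of $h(J)$ satisfies (c). Special positions are single classes, so (R6) and the choice of $\Phi$ give $h(\tau)\notin H$. Also, $H$ is not flooded. We check the remaining rules.

By $(\dagger)$, linked vertices of $H$ have equal positions, and $\to_+$ follows arcs. This gives (R6). It also gives (R7), since the identifications preserve labels and neighbours. The first part of (R5) follows from $(\dagger)$. For the second, let $\sP_\pm(e,f)\in H$ arise from $\sP_\pm(e^0,f^0)\in J$, and let $e'\to_\pm f$. If $f$ is special, then by $(\dagger)$ a preimage of $e'$ has a step into the class of $f^0$, so $\sE(e,e')\in h(J)$. If not, the class of $f^0$ still has a neighbour on the appropriate side. This neighbour contains $e^0$ and has the position of $e'$, so (b) applies.

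For (R2), let $\sM(e,e)\in H$. If $e$ is nonspecial, then its tuple is outside $\Phi$ and its readings consist of nonspecial vertices. If $e$ is special, then $\sM(e^0,e^0)\in J$ for a preimage $e^0$. In this case (c) follows from $(\dagger)$, (R4) and the hypothesis on $\tau$. Rule (R4) now follows from (R2) and (c).

For (R1), let $U(s),D_i(s')\in H$, where $s,s'$ agree outside coordinate $i$. If the line $D_i(s')$ carries a vertex $e$, then $(e,e)$ is a reading of $s$, and (R2) applies. Otherwise $i$ is main and $s'$ is ready for no other direction. Then every reading of $s'$ is a reading of $s$, and $s'\in\Phi$ would imply $s\in\Phi$. Hence $U(s')\in H$.
\end{proof}

Our semirings will be able to apply memory rules only when all main directions are present. Call a set of atoms \emph{full} if it has lines of all main directions. Call it \emph{thin} if it has no memory atoms and its atoms agree in coordinate $i$ for every main direction $i$ of which it has no line. A set $H$ is \emph{stable} if it contains all atoms derivable from any full subset, and all $U$-atoms derivable from any thin subset. Stable sets are closed under (R1), and their preimages under morphisms are stable. We say that $J$ \emph{forces} $\tau$ if every morphism that sends $J$ into a stable set also sends $\tau$ into it.

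\begin{proposition}\label{dichotomy}
Suppose that $\cM$ halts. There is a constant $C'$ with the following property. Let $J$ be finite and, if full, closed under the memory rules. Let $\tau$ be a $U$-atom or a memory atom. Then either
\begin{enumerate}[\rm(i)]
\item a subset of $J$ with at most $C'$ atoms forces $\tau$, or
\item a morphism with at most $C'$ values in each coordinate sends $J$ into a stable set that omits the image of $\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $\tau\notin J$. If $J$ is full, apply Lemmas~\ref{fold} and~\ref{separate}. In case (i), take the premises of the applications that give $\tau$, together with one line of each main direction.

Suppose that $J$ has no line of the main direction $i_1$. If $\tau$ is a memory atom, record only which entries agree with those of $\tau$, and take all atoms except the $D_{i_1}$-atoms and the image of $\tau$.

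Let $\tau=U(t)$. Discard the memory atoms and the atoms that differ from $t$ in coordinate $i_1$. If another main direction $i_2$ now has no line, discard the atoms that differ from $t$ in coordinate $i_2$, and continue. We obtain directions $i_1,\dots,i_a$ and a thin set $J_0$. Let $J_1$ be its closure under the memory rules.

Suppose that $\tau$ follows from $J_1$ by at most two applications. Choose a subset $J'\subseteq J_0$ of bounded size containing:
\begin{itemize}
\item the premises of these applications that lie in $J_0$;
\item a line of each direction, and witnesses for a vertex with each clock, that occur in $J_0$;
\item witnesses for a main line being ready for another main direction, if there is one;
\item for each form of (R4) and each pattern of clocks with which it applies in $J_1$, the premises in $J_0$ of one such application.
\end{itemize}
All vertices agree in coordinate $i_1$. Hence $\to_\pm$ depends only on clocks, and vertices with the same clock are linked. By induction on derivations, if $\sR(e^1,\dots,e^l)\in J_1$, then $\sR(f^1,\dots,f^l)$ is derivable from $J'$ for all vertices $f^1,\dots,f^l$ of $J'$ with the same clocks. Thus $\tau$ is derivable from the thin set $J'$, and (i) holds.

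Otherwise apply Lemma~\ref{separate} to $J_1$, allowing only the letter $t_{i_b}$ in each coordinate $i_b$. Send the other letters in these coordinates to a new letter $*$. Add to $H$ all memory atoms and all atoms containing $*$, except the $D_{i_b}$-atoms with no $*$ in coordinates $i_1,\dots,i_{b-1}$. The result contains the image of $J$, omits that of $\tau$, and is not full. The atoms of a thin subset agree in coordinate $i_1$. If the common entry is not $*$, they also agree in coordinate $i_2$, and so on. Thus the subset lies in $H$ or has a common entry $*$. In both cases every $U$-atom derivable from it is present, and (ii) holds.
\end{proof}

\section{The ai-semirings $B_n$}
In this section we represent atoms by words and define the required semirings.

Put $K=2k$. The symbols $1,\dots,K$ are \emph{markers}, and a possibly empty word in them is a \emph{level}. Let $\upsilon=1\,2\cdots K$, and let $\delta_i$ be $\upsilon$ with the marker $2i$ deleted. A \emph{frame} is a factorization $\upsilon=\lambda_0\lambda_1\cdots\lambda_m$ in which $\lambda_0$ is empty or is $1$, the other factors are nonempty, and $2i$ is a factor by itself for every main $i$. Thus $(\lambda_1,\lambda_2)$ is $(1,2)$ or $(2,3)$, and $(\lambda_{m-1},\lambda_m)=(K-1,K)$.

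Number the pairs (frame, memory symbol) by $\nu=1,2,\dots$, and choose $Z>7K(\nu+1)$ for all $\nu$. For the $\nu$th pair put
\[
T_\nu=Y_2^{a_2}Y_1^{a_1}\,Y_3^{a_3}\cdots Y_{m-2}^{a_{m-2}}\,Y_m^{a_m}Y_{m-1}^{a_{m-1}},
\qquad
a_j=\begin{cases}Z+7K\nu,&\lambda_j=2,\\ Z-7K\nu,&\lambda_j=K,\\ 3,&\text{otherwise.}\end{cases}
\]
The \emph{memory level} $\mu_\nu$ is $\lambda_0T_\nu(\lambda_1,\dots,\lambda_m)$. It contains no $\delta_i$ as a subsequence, since such a subsequence would have to omit both $2$ and $K$. Counting these two markers shows that no memory level is a subsequence of another.

The levels $\upsilon,\delta_i,\mu_\nu$ are \emph{active}. A level is \emph{low} if it is a proper subsequence of a memory level, or if it is shorter than $Z$ and has no $\delta_i$ as a subsequence. All other levels are \emph{high}. Every level longer than $\ell=2Z+3K$ is high, and the definitions give:
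\begin{itemize}
\item[(L)] if a level that is not low is a proper subsequence of a level that is not high, then these levels are $\delta_i$ and $\upsilon$ for some $i$.
\end{itemize}

From now on each letter of a finite alphabet $\Gamma$ is either \emph{unmarked} or carries one marker. The level of a word is its sequence of markers. Write a word as $s_0y_1s_1\cdots y_ls_l$, where the $y_j$ are its marked letters. The possibly empty words $s_j$ are its \emph{slots}. Its \emph{shape} consists of $y_1,\dots,y_l$ and the first letter, or the emptiness, of each slot. Two words are \emph{similar} if they have the same shape and corresponding slots have the same sets of letters.

For words $w,w'$ with the same sequence of marked letters, let $w*w'$ be obtained by appending to each slot of $w$ the corresponding slot of $w'$. We call $w'$ \emph{compatible with} $w$ in either of two situations:
\begin{itemize}
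\item their shapes are equal;
\item their shapes differ in just one slot, which is nonempty in $w$, and each other slot of $w'$ uses only letters of the corresponding slot of $w$.
\end{itemize}

A \emph{test} is a language over $\Gamma$ consisting of all high words and all active words except certain \emph{forbidden} ones. There are two types.

\smallskip
\textbf{Type I.} Choose a stable set $H$ of atoms over $\Gamma$ and a set of marked letters, called \emph{proper}. In a word, the \emph{designated} occurrence of a marker is the first one if the marker is $2i$ with $i$ main, and the last one otherwise. An active word is \emph{regular} if all its marked letters are proper and the following conditions hold:
\begin{itemize}
\item if its level is $\delta_i$, then the marker $2i-1$ is followed by an unmarked letter;
\item if its level is a memory level with $\lambda_0$ empty, then it begins with an unmarked letter.
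\end{itemize}
A word that is regular or has a memory level has an \emph{atom}. Its symbol is $U$, $D_i$ or the memory symbol belonging to $\nu$, according as the level is $\upsilon$, $\delta_i$ or $\mu_\nu$. Its entry in coordinate $j$ is the letter following the designated marker $2j-1$. We forbid the regular words whose atoms are outside $H$. We may also forbid all words of one \emph{exceptional shape}, provided that they have a memory level, their designated letters are proper, and their atom is outside $H$.

\smallskip
\textbf{Type II.} Choose a word $g$ of some level $\delta_i$. A \emph{candidate} is a word with the marked letters of $g$ whose slots use only letters of the corresponding slots of $g$. Either forbid all candidates with the shape of $g$, or proceed as follows. Choose sets $C_j$ of letters, and call slot $j$ \emph{excessive} if it has a letter outside $C_j$. Forbid a candidate if it has the shape of $g$ and an excessive slot, or if its shape differs from that of $g$ in just one slot and this is its only excessive slot.

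\smallskip
Tests are regular languages, and those over a given alphabet can be listed effectively. Let $B_n$ be the direct product of the semirings $S(L)$ over all tests $L$, up to renaming, with $|\Gamma|\leq n$. Then $B_n$ is finite and computable, and $B_n\in\V(B_{n+1})$.

\begin{lemma}\label{tests}
Every test $L$ has the following properties.
\begin{enumerate}[\rm(T1)]
\item Membership in $L$ is invariant under similarity. At level $\upsilon$ it depends only on the marked letters and the letters following the odd markers.
\item If $w,w'\in L$ and $w'$ is compatible with $w$, then $w*w'\in L$.
\item If $pxr,px'r\in L$ with $x,x'$ nonempty, then $pxx'r\in L$.
\end{enumerate}
In particular, $B_n$ satisfies $x^2\preceq x$.
\end{lemma}
\begin{proof}
Property (T1) is immediate. For (T2), suppose that $w*w'$ is forbidden and $w$ is not. This can happen only in a test of type II with sets $C_j$. Then $w,w'$ are candidates, $w$ has no excessive slot, and $w'$ has the same excessive slots as $w*w'$. If their shapes agree, $w'$ is forbidden. If they differ in slot $j$, then $j$ is the only excessive slot of $w'$, and both shapes agree with that of $g$ elsewhere. Again $w'$ is forbidden.

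For (T3), if $x,x'$ are unmarked, use (T1) and (T2). If both contain markers, $pxx'r$ is high by (L), because $\upsilon$ has no two consecutive even markers. If just one contains markers, we may assume by (L) that the two given words have levels $\delta_i$ and $\upsilon$. If it is $x$, use (T1). If it is $x'$, the only case to consider is that of regular words in a test of type I, and this is rule (R1).
\end{proof}

The exponents in $T_\nu$ were chosen for the sake of the next lemma. Write $F$ for the variable $Y_j$ with $\lambda_j=2$, and put $G=Y_m$.

\begin{lemma}\label{rigid}
Consider an evaluation in which the two words obtained from $Y_1\cdots Y_m$ by deleting $F$ or $G$ have no low instance. In an instance of $T_\nu$ that is not high, either every $Y_j$ has an unmarked pick, or all picks of each $Y_j$ have level $\lambda_j$, the left context has level $\lambda_0$, and the right context is unmarked.
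\end{lemma}
\begin{proof}
Replace picks and contexts $p,r$ by their levels, and let $v$ be the level of the instance. Select one of its picks for each variable. Let $\alpha$ and $\beta$ be the resulting instances of $Y_1\cdots Y_m$ with $G$ and with $F$ deleted, respectively. Deleting $Y_1$ or $Y_2$ from $\alpha$, or $Y_{m-1}$ or $Y_m$ from $\beta$, leaves a subsequence of $v$.

Suppose that one of these four variables has an empty pick, and select shortest picks. Then $\alpha$ or $\beta$ is a subsequence of $v$, and by (L) it is shorter by at most one. Every exponent is at least $3$, so all selected picks are empty.

Otherwise $|v|\geq2Z$, so $v$ is a subsequence of a memory level $\mu$ and contains no $\delta_i$. For every selection, $\alpha$ and $\beta$ have length at most $3K+2$, so each contains a copy of some $\delta_i$. By the first paragraph, the copy in $\alpha$ meets both $Y_1$ and $Y_2$, and the copy in $\beta$ meets both $Y_{m-1}$ and $Y_m$. In particular, the marker $1$ occurs in $p$ or in the pick of $Y_1$.

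All but at most $6K$ picks of $F$ and $G$ are single markers $2$ or $K$. Select any two such picks. If that of $G$ were $2$, the copy in $\beta$ would be $1\,2\,\gamma$ with $\gamma$ inside $r$, and would occur in $v$. So it is $K$. If that of $F$ were $K$, we could replace it by the pick of $G$ in the copy in $\alpha$, and again find this copy in $v$. So it is $2$. Counting the markers $2$ and $K$ now gives $\mu=\mu_\nu$.

Each pick of $Y_{m-1}$ follows a $K$ in $v$, so it uses only $K$ and $K-1$. It contains $K-1$, since the copy in $\beta$ meets it. Hence the last such pick is $K-1$, this marker occurs nowhere outside these three picks, and $r$ is empty. Select this last pick. The copy in $\alpha$ must then be $\delta_k$, and exactly its prefix $\lambda_0$ lies in $p$. Selecting shortest picks for the remaining variables gives
\[
|v|\geq|\lambda_0|+3(K-2-|\lambda_0|)+2Z=|\mu_\nu|.
\]
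Thus $v=\mu_\nu$, $p=\lambda_0$, all picks of a variable have the same length, and $\alpha=\delta_k$ however the remaining picks are selected. Consequently all picks of a variable $Y_j\neq F,G$ are equal, say to $\lambda'_j$. The picks of $F$ and $G$ supply only the markers $2$ and $K$, so they are all $2$ and all $K$, respectively. Finally, the cubes in $v=\mu_\nu$, read from left to right, determine the nonempty $\lambda'_j$. Since the numbers of factors agree, $\lambda'_j=\lambda_j$.
\end{proof}

\section{A finite basis in the halting case}
Throughout this section $\cM$ halts. Let $B=B_n$, where $n$ is large enough for the tests constructed below; their sizes will depend only on $\cM$. Put $N=n+\ell+2$. \emph{Bounded} means bounded in terms of $\cM$ and $n$. An inequality is \emph{derivable} if it follows from the identities of $B$ in a sufficiently large bounded number of variables. The identities of a finite algebra in a fixed number of variables have a finite basis~\cite{Birkhoff}. It therefore suffices to show that all inequalities of $B$ are derivable.

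Divide the variables into \emph{light} and \emph{heavy} ones. A word is \emph{normal} if it is a product of light variables and powers $z^N$ of heavy variables. Slots, shape, similarity, compatibility and $*$ are defined for normal words as before, with light variables in place of marked letters. In an instance that is not high, every power $z^N$ has an unmarked pick.

\begin{lemma}\label{merge}
Let $w,w',w''$ be normal, with $w'$ compatible with $w$ and $w''$ similar to $w*w'$. Then $B$ satisfies $w''\preceq w+w'$. Moreover, an inequality of $B$ is derivable if it involves boundedly many normal words, each with boundedly many occurrences of light variables.
\end{lemma}
\begin{proof}
Suppose that all instances of $w,w'$ lie in a test $L$, and let $v''$ be an instance of $w''$ that is not high. We use its light picks throughout.

First suppose that all its heavy picks are unmarked. Form instances $v,v'$ of $w,w'$ as follows. For a power $z^N$ in slot $j$, begin with the first pick of $z$ in slot $j$ of $w''$, and continue with picks from that slot which together cover all letters supplied there by $z$. This is possible since $N>|\Gamma|$. Then $v'$ is compatible with $v$, and $v''$ is similar to $v*v'$. Apply (T1) and (T2).

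Otherwise (L) shows that $v''$ has level $\upsilon$ and exactly one marked heavy pick, whose marker is even. Let it be a pick of $z$ in slot $j$. If $z$ occurs in slot $j$ of $w$, or if $w,w'$ have the same shape, use (T1) and an instance of $w$ or $w'$ with this pick and the same first picks in all slots. In the remaining case the shapes differ in slot $j$. Take an instance $pxr$ of $w$ with the first picks of $v''$ and with unmarked heavy picks, where $x$ comes from slot $j$. Let $x'$ come from slot $j$ of $w'$, using the marked pick once and otherwise unmarked picks. Then $px'r\in L$ by (T1), so $pxx'r\in L$ by (T3), and $v''\in L$ by (T1).

In particular, $B$ satisfies $x^Nx^N\approx x^N$ and $x^Ny^Nz^N\approx x^Nz^Ny^N$. These identities equate any two similar normal words. Now take an inequality as in the second assertion. Group together the heavy variables that occur in the same slots, keeping separate those that begin a slot. Identifying the variables in each group gives an inequality of $B$ in boundedly many variables. Substituting for each group the product of the $N$th powers of its members recovers the original words up to similarity.
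\end{proof}

Assign to each light variable a nonempty word of marked letters, and choose two contexts consisting of marked letters, with no letter used twice. Regard heavy variables as unmarked letters. Every normal word $w$ now has a unique instance $\bar w$. We call this a \emph{standard evaluation}. When one proper letter has been chosen for each marker, we transfer the terms ``regular'' and ``atom'' from $\bar w$ to $w$.

\begin{remark}\label{morphism}
Consider another evaluation whose contexts have the same levels as the standard ones. Fix a pick of the standard level for each light variable and, separately for each coordinate $j$, an unmarked pick for each heavy variable. These choices define a morphism $h$. If the letter replacing the proper marker $2j-1$ is followed by a letter within its own pick or context, let $h_j$ be constant with that value. Otherwise let $h_j$ send the first letter of the standard value of each variable, or of the right context, to the first letter of its replacement. Every regular word with atom $\tau$ then has an instance with atom $h(\tau)$. This instance is regular provided that the letters replacing proper letters are proper.
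\end{remark}

\begin{lemma}\label{memory}
Let $u$ be a sum of normal words, and suppose that the set $J$ of atoms of its regular summands is full. Then every atom in the closure of $J$ under the memory rules is the atom of a regular word $w$, in the variables of $u$, such that $w\preceq u$ is derivable.
\end{lemma}
\begin{proof}
For each main $i$, choose a regular summand of level $\delta_i$, and call it the $i$th \emph{anchor}. The variable or context containing the proper marker $2i$ occurs in the other anchors, so it contains only proper letters. It does not occur in the $i$th anchor, which contains all other proper letters. Hence it is a variable of level $2i$. It follows that the right context is empty, and that the left context and the light variables $Y_1,\dots,Y_m$ of the anchors form a frame. Regular words contain no other light variables.

We may assume that some regular summand $w_0$ begins with a heavy variable. If $\lambda_0=1$, the first anchor does. If $\lambda_0$ is empty and no regular summand does, then all of them begin with $Y_1$ and contain it once. In that case move $Y_1$ into the left context, and multiply by it at the end.

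Consider an application of a memory rule whose premises are already represented by words. Let $w_0,\dots,w_a$ consist of $w_0$, these words and the anchors. Let $\tau$ be the conclusion, and let $\nu$ correspond to our frame and the symbol of $\tau$. The entry of $\tau$ in a coordinate $j$ is a heavy variable $z$ or the proper letter marked $2j$. In the first case insert $z^N$ into $T_\nu$ after the last occurrence of the variable containing the marker $2j-1$. Then prefix the $N$th powers of all heavy variables of $w_0,\dots,w_a$, beginning with the first variable of $w_0$. The resulting word $w$ is regular with atom $\tau$. By Lemma~\ref{merge}, it suffices to show that $B$ satisfies
\[
w\preceq w_0+\cdots+w_a.
\]
Suppose that all instances of the right side lie in a test $L$, and let $pvr$ be an instance of $w$ that is not high. The first and $k$th anchors allow us to apply Lemma~\ref{rigid}.

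\textbf{Case 1.} Every variable has an unmarked pick. Then $pr$ is not low. By (L), either $v$ is unmarked, or it has one even marker and $pvr$ has level $\upsilon$. By (T3), $\{x: pxr\in L\}$ is closed under products. If $v$ is unmarked, we can multiply values of $w_0,\dots,w_a$ to obtain a word with the same first letter and the same set of letters as $v$. If the first pick in $v$ is marked, use a value of $w_0$ beginning with this pick and otherwise unmarked. If a later pick is marked, multiply an unmarked value of $w_0$ beginning as $v$ does by a value of some $w_j$ with this pick as its only marked one. In each case (T1) gives $pvr\in L$.

\textbf{Case 2.} The light picks and contexts have their standard levels. By (L), the heavy picks are unmarked and $pvr$ has level $\mu_\nu$. We may assume that $L$ has type I and that the designated letters are proper. Apply Remark~\ref{morphism} to the picks containing the designated letters, using for coordinate $j$ the first pick of the power inserted for that coordinate, if there is one. The morphism $h$ sends the premises and the atoms of the anchors to a full subset of $H$. Hence $h(\tau)\in H$. This is the atom of $pvr$, so $pvr\in L$.
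\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{fb}
If $\cM$ halts, then $B_n$ is finitely based for all sufficiently large $n$.
\end{proposition}
\begin{proof}
We show that an inequality $q\preceq u$ of $B$ is derivable if its words are normal and each variable of $q$ occurs there just once, as a light variable or as a power $z^N$. This suffices. Indeed, in an arbitrary inequality we can give the occurrences in $q$ distinct names, substitute in $u$ the sum of the new names for each old variable, and declare all variables light. The result holds in $B$ and implies the original inequality.

Assigning high words to the variables absent from $q$ shows that the summands containing them may be discarded. We use induction on the number of light variables of $q$. For such a variable $Y$, let $q_Y$ be obtained by replacing $Y$ by $Y^N$. Making $Y$ heavy, the induction hypothesis and $x^N\preceq x$ show that $q_Y\preceq u$ is derivable.

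An instance of $q$ in which $Y$ has an unmarked pick is similar to an instance of $q_Y$. Hence, if $q$ has more than $\ell$ light variables, then $q\preceq\sum q_Y$, where the sum is over any $\ell+1$ of them. This is derivable, since the same argument applies with the intervening factors replaced by single variables. We may therefore assume that $q$ has at most $\ell$ light variables.

A \emph{parsing} assigns nonempty levels to the light variables and levels to the contexts, so that the resulting level of $q$ is not high. There are boundedly many parsings. A \emph{certificate} for a parsing is a bounded set of normal words, each with at most $\ell$ light occurrences and derivably below $u$, with the following property: whenever all their instances lie in a test, so do all instances of $q$ with this parsing. If every parsing has a certificate, then in $B$ the word $q$ lies below the sum of all certificates and all $q_Y$, and Lemma~\ref{merge} finishes the proof.

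Fix a parsing and a standard evaluation realizing it. If $\bar w$ is low for a summand $w$, then $\{w\}$ is a certificate: an instance of $q$ with this parsing is high, or else it provides the picks for a low instance of $w$. Assume that no summand is low. The test with no forbidden words shows that $\bar q$ is active.

\textbf{Case 1.} The level of $\bar q$ is $\delta_i$. We derive $q\preceq u$ directly, using tests of type II with $g=\bar q$. Consider the normal words $w$ that are derivably below $u$, have the shape of $q$, and are candidates. The first form of the test shows that some summand is such a word. Choose one whose slots have maximal sets of variables $C_j$.

If $w$ is not similar to $q$, the test with these sets forbids $\bar q$. It therefore forbids $\bar w'$ for a summand $w'$. Then $w'$ is compatible with $w$ and has an excessive slot, so $w*w'$ contradicts maximality by Lemma~\ref{merge}. Thus $w$ is similar to $q$, as required. Both tests can be taken over bounded alphabets: identify the heavy variables that occur in the same slots of $q$ and $w$, except for those that begin a slot.

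\textbf{Case 2.} The level of $\bar q$ is $\upsilon$ or a memory level. Declare its designated letters proper, and let $\tau$ be its atom. Let $J$ be the set of atoms of regular summands, closed under the memory rules if it is full. By Lemma~\ref{memory}, each atom of $J$ belongs to a regular word derivably below $u$. Apply Proposition~\ref{dichotomy}.

In case (i), the words representing the forcing subset form a certificate. Indeed, take an instance of $q$ with the given parsing that is not high. Its heavy picks are unmarked by (L). We may assume that the test has type I and the designated letters are proper. Remark~\ref{morphism}, applied to its light picks and the first pick of each heavy variable, gives a morphism that sends the forcing subset into $H$ and sends $\tau$ to the atom of the instance.

In case (ii), identify the heavy variables that have equal images in every coordinate, except for those that begin a slot of $q$. Pull the stable set back to this bounded alphabet. If $\bar q$ has a memory level, make its shape exceptional. The resulting test forbids $\bar q$, and hence some summand. Since the atoms of regular summands lie in the stable set, that summand has the shape of $q$. It is a certificate, because at the level of $\bar q$ membership in any test depends only on shape.
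\end{proof}

\section{Strong nonfinite basedness}
We no longer assume that $\cM$ halts. With $C$ as in Lemma~\ref{separate}, put
\[
A_{\cM}=B_{n_0},\qquad n_0=K+C(2)^k+4.
\]
Throughout this section $S$ is a finitely based finite ai-semiring with $A_{\cM}\in\V(S)$, and $n\geq2$ is given by Lemma~\ref{closed}. We use one marked letter for each marker, denote it by that marker, and declare it proper.

\begin{lemma}\label{repeat}
The semiring $S$ satisfies an inequality $w\preceq w_1+\cdots+w_n$ in which all words have the same variables, the $w_i$ are linear, and $w$ is not linear.
\end{lemma}
\begin{proof}
Let $b=n^2a$ with $a$ large. A permutation of $x_1\cdots x_b$ shares $a$ or more factors of length two with at most $2^b(b-a)!$ permutations. Hence there are at least $a!/2^b$ permutations, any two of which share fewer than $a$ such factors. Follow each of them by its copy in new variables $x'_1,\dots,x'_b$, and let $W$ be the resulting set of words. For large $a$ we have $|W|>|S|^{2b+1}$.

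Some $q\in W$ lies below the sum of the others in $S$. Otherwise each word of $W$ would, under some assignment, take a value taken by no other, and there are only $|S|^{2b+1}$ pairs of an assignment and a value. Thus $W\setminus\{q\}$ is not $n$-closed. So $S$, and hence $A_{\cM}$, satisfies $w\preceq w_1+\cdots+w_n$ for some $w_i\in W$ and some word $w$ different from all of them.

If a variable of the $w_i$ were absent from $w$, we could assign a high word to it and unmarked letters to the others, a contradiction. If $w$ had an additional variable, assign $\{z,2\}$ to it and an unmarked letter $z$ to the others, with contexts $1z$ and $3\cdots K$. The test of type I in which $H$ consists of all $D_1$-atoms gives a contradiction.

Suppose that $w$ is linear. Regard the end of a word as the successor of its last variable. For an unprimed $x$ and a primed $y$, we claim that some $w_i$ gives both $x$ and $y$ the same successors as $w$ does. Assign $1$ to $x$ and $2\,3$ to $y$, and use the right context $z\,4\cdots K$. Assign private unmarked letters to any other variables that follow $x$ or $y$ immediately in $w$, and one further unmarked letter to the rest. All $w_i$ receive level $\upsilon$. So does $w$, since $2\,3\,1\,4\cdots K$ is low. The test whose $H$ consists of all $U$-atoms except that of $w$ proves the claim.

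Two distinct $w_i$ agree on the successors of at most $a$ variables in each half, and $\binom n2a<b$. Hence each half contains a variable whose successor distinguishes all the distinct $w_i$. Fix such a variable $x$ in the first half, and then such a variable $y$ in the second. The claim shows that one and the same $w_i$ has all the successors of $w$. Thus $w=w_i$, a contradiction.
\end{proof}

\begin{proposition}\label{lower}
The machine $\cM$ halts, and its counters never exceed $b=k|S|^k$.
\end{proposition}
\begin{proof}
Suppose not. By Lemma~\ref{automaton}, $\cA$ does not accept $\theta_1\cdots\theta_b$. We construct a set of words that contradicts Lemma~\ref{closed}.

\textbf{Step 1. A long path.} For $1\leq a\leq b$, let $c_a$ be the clock $(a\bmod3,\theta_a)$. Let \emph{segment $a$} be the sequence of directions
\[
(c_a\,1\;c_a\,2\;c_a\,9\;c_a\,10\cdots c_a\,k)^R\,c_a,
\]
where $R$ is sufficiently large in terms of $n$ and $k$. Let $i_1,\dots,i_\Omega$ be the concatenation of the segments. Choose tuples $t^0,\dots,t^\Omega$ of unmarked letters so that $t^0$ has distinct entries and $t^l$ is obtained from $t^{l-1}$ by putting a new letter in coordinate $i_l$. A tuple $s$ is \emph{initial} if, for some $a_1<\cdots<a_k$, each $s_j$ is the $j$th entry of a fixed middle tuple of segment $a_j$. Let $H$ be the closure under all rules of the atoms
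\[
D_{i_l}(t^{l-1}),\quad D_{i_l}(t^l)\quad(1\leq l\leq\Omega),\qquad U(s)\quad(s\text{ initial}).
\]

No main line is ready for another main direction. Indeed, if the line belongs to segment $a$, its entry in coordinate $c_a$ lies only on lines of its own direction and of direction $c_a$. Each letter in a main coordinate lasts for at most $2k$ steps. Thus a vertex lies within $2k$ steps of a unique segment having its clock. Call the number of this segment its \emph{height}. The height is determined by the clock and any one main entry. Adjacent vertices with equal residues have equal heights. A step $\to_\pm$ changes the height by $\pm1$, and takes place within $4k$ steps of the boundary between the two segments.

The following statements now hold by simultaneous induction on derivations.
\begin{itemize}
\item The only $U$-atoms are those of initial tuples, and $H$ is not flooded.
\item The arguments of an $\sM$-atom have different heights.
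\item In $\sP_\pm(e,f)$, the height of $f$ is that of $e$ plus $\pm1$. The stored entry of $e$ occurs within $4k$ steps of the boundary between these segments.
\item The arguments of an $\sE$-atom have equal heights, and its entries occur within $4k$ steps of the same boundary.
\item The state and heights of a $\sQ$-atom form a configuration that $\cA$ can reach on $\theta_1\cdots\theta_b$.
\end{itemize}
Here (R1) never applies, since an initial tuple agrees with no line in two main coordinates. The second statement excludes (R2), and the last excludes accepting atoms. In particular, $U(t^\Omega)\notin H$.

\textbf{Step 2. An $n$-closed set.} Let $L$ be the test of type I defined by $H$, over the markers and the letters of the path. We regard these letters as variables and show that $L$ is $n$-closed for $A_{\cM}$, and hence for $S$.

Let $w_1,\dots,w_n\in L$ and $w\notin L$. If $w$ is low, a test with no forbidden words refutes $w\preceq\sum w_i$. Otherwise $w$ is regular, with an atom $\tau\notin H$. Let $J\subseteq H$ be the closure under the memory rules of the atoms of the regular $w_i$. It has at most $6n$ vertices, and linked vertices have equal heights and lie within $12k$ steps of each other. For large $R$, no class comes close to both ends of a segment. Hence $J$ has depth at most $2$.

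Apply Lemma~\ref{separate}. Keep the markers, replace each unmarked letter $z$ by $(h_1(z),\dots,h_k(z))$, and pull back the set of atoms given by the lemma. We obtain a test on at most $n_0$ letters that refutes $w\preceq\sum w_i$.

\textbf{Step 3. Moving along the path in $S$.} The words in the unmarked letters, modulo the identities of $S$, form a finite semigroup. Choose a word $v$ in its minimal ideal, and put $g_z=(zv)^\omega$, where $\omega$ is an exponent that makes all its elements idempotent. These idempotents lie in one minimal left ideal, so $S$ satisfies $g_zg_{z'}\approx g_z$. Let $g$ be one of them, and put
\[
W(t)=g\,1\,g_{t_1}\,2\,g\,3\,g_{t_2}\,4\,g\cdots(K-1)\,g_{t_k}\,K\,g.
\]
Let $W_i(t)$ be this word with the marker $2i$ deleted. These words are regular, with atoms $U(t)$ and $D_i(t)$. We claim that, if $s,t$ agree outside coordinate $i$, then $S$ satisfies
\begin{equation}\label{move}
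W(t)\preceq W(s)+W_i(s)+W_i(t)+(\text{some high words}).
\end{equation}

Multiply the inequality of Lemma~\ref{repeat} by a new variable on each side. Let $x$ be the leftmost variable of $w$ that occurs more than once, and let $y$ precede its first occurrence. Write $W(t)=p\,g_{t_i}\,(2i)\,r$. Substitute
\[
y\mapsto p,\qquad x\mapsto g_{t_i}+g_{s_i}\,(2i)\,g,
\]
substitute $g_{s_i}$ for all other variables, and multiply by $g$ on the left and $r$ on the right. An instance of a linear word $w_j$ without the marker $2i$ equals $W_i(s)$ or $W_i(t)$ in $S$. An instance with this marker equals $W(s)$ if $x$ follows $y$, and is high otherwise. In $w$, use the marked pick at the second occurrence of $x$ only. This instance equals $W(t)$, which proves \eqref{move}.

\textbf{Step 4. The contradiction.} Let $u$ be the sum of the words $W(s)$ with $s$ initial, the words $W_{i_l}(t^{l-1})$ and $W_{i_l}(t^l)$, and the high words occurring in \eqref{move} for the steps of the path. All summands lie in $L$.

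Assign elements of $S$ to the variables. Since $b=k|S|^k$, some $k$ of the middle tuples receive the same value in $S^k$. The initial tuple $s$ formed from them receives this value too. Hence $W(s)$ has the value of $W(t^l)$ for some $l$. Repeated use of \eqref{move} shows that the value of $W(t^\Omega)$ lies below that of $u$. Therefore $S$ satisfies $W(t^\Omega)\preceq u$. But $W(t^\Omega)\notin L$, contrary to Lemma~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{bound}]
The semiring $A_{\cM}$ is computable and satisfies $x^2\preceq x$. If $\cM$ halts, it is not SNFB by Proposition~\ref{fb}. If $\cM$ does not halt, it is SNFB by Proposition~\ref{lower}.

It remains to make the semiring nonfinitely based in both cases. A halting run of a machine with $s$ states and counters at most $b$ has at most $s(b+1)^2$ steps. By the recursion theorem and the simulation of Turing machines by two-counter machines~\cite{Minsky}, we can compute from $\cM$ a machine $\cM'$ that behaves as follows. It computes its own number $s$ of states and $b=k|A_{\cM'}|^k$, runs for more than $s(b+1)^2$ steps, and then halts if and only if $\cM$ does. Proposition~\ref{lower}, with $S=A_{\cM'}$, shows that $A_{\cM'}$ is nonfinitely based. This semiring proves the theorem.

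Finally, given a function $f$ as in the corollary, every halting $\cM$ would halt with counters at most $k\,f(|A_{\cM}|)^k$. This would decide the halting problem.
\end{proof}

\section{Conclusion}
No algorithm separates the SNFB ai-semirings from the nonfinitely based ones that, like $SR_6$ and $TR_6$, lie in finitely based finitely generated varieties. Effective descriptions can therefore exist only for restricted classes.

Our tests read the letter immediately after a marker, and an identity element could hide that letter. We do not know whether the SNFB property is decidable for finite ai-semirings with a multiplicative identity. The proof of Proposition~\ref{lower} also depends on addition, and it leaves open the corresponding question for finite semigroups.

\end{document}
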